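\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{{\rm d}}
\newcommand{\su}{{\sf u}}
\newcommand{\sw}{{\sf w}}
\newcommand{\sm}{{\sf m}}

\begin{document}

\title{The exact range of neutrino masses and mixings\\
in a multibrane scheme with two large extra dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider branes and mirror branes on a two-dimensional torus, coupled
through massless bulk neutrinos. The other branes may have any number,
positions and couplings, provided that they stay outside a disc of radius
$d$ around ours. Keeping all Kaluza-Klein modes, we show that a set of
neutrino masses and mixings can be realized on our brane, to any prescribed
accuracy, if and only if two explicit matrices built from Bessel functions
are bounded by unity. The result holds for any number of flavors. The narrow
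range of $\delta m^2$ found earlier for four symmetrically placed branes
turns out to be special to that placement. We also derive a lower limit on
the heavy sterile content of each active neutrino. It is independent of all
Yukawa couplings, and its leading coefficient is optimal.
\end{abstract}

\section{Introduction}

Large compact dimensions entered particle phenomenology as a way of bringing
the fundamental scale of gravity close to the weak scale \cite{ADD}. It was
soon noticed that a gauge singlet fermion spreading through them gives a
small Dirac mass to a neutrino confined to a brane, and that other branes can
influence our neutrinos through the bulk \cite{ADDM,DDG}. The case of two
extra dimensions has recently attracted new interest, with radii in the
micron range \cite{AAL}.

Maalampi, Sipil\"ainen and Vilja \cite{MSV} proposed a scheme in which the
branes are the vortices of a scalar field on a torus, and the antivortices
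are mirror branes carrying fermions of the opposite chirality. They took two
branes of each kind, integrated out the Kaluza-Klein (KK) modes to first
order in derivatives, placed the branes symmetrically, and sampled the
remaining parameters numerically. Their main result is the region covered in
the $(\sin^22\theta,\delta m^2)$-plane of active-sterile mixing. For radii
between 0.01 and 1 mm and a Yukawa coupling of natural size, maximal mixing
requires $\delta m^2\simeq10^{-11}$--$10^{-9}$ eV$^2$.

Later work has mostly dealt with a single brane. Dudas, Grojean and Vempati
\cite{DGV} obtained its exact eigenvalue equation in six dimensions, and
related the logarithmic dependence on the brane thickness to classical
running \cite{GW}. Oscillation data have been turned into limits on the
compactification radius \cite{DLP,FGTT,IC}. For two equal radii and a
hierarchical spectrum, reactor data give $R\lesssim0.45\ \mu$m in the normal
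and $R\lesssim0.09\ \mu$m in the inverted ordering \cite{EMP}. Bulk mass
terms can weaken limits of this kind \cite{Carena}, and mixing with many
copies of the Standard Model has been studied with four-dimensional mass
matrices \cite{DR}. Each of these analyses fixes the hidden sector first and
then computes the spectrum.

In this paper we solve the converse problem, which to our knowledge has not
been treated before. We fix only the coupling and profile of our own brane
and the radius $d$ of an empty disc around it, and we determine all the
masses and mixings that the other branes can produce. The answer is the pair
of matrix inequalities (\ref{main}). They are necessary and sufficient at any
coupling, on any flat torus and for any number of flavors. The inequalities
are of the type introduced by Pick in interpolation theory \cite{Pick}, and
our proof of sufficiency is modelled on Stieltjes continued fractions and
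Cauer's ladder networks \cite{SC}. The two kinds of ladder element are
supplied here by rings of branes and rings of mirror branes.

Section 2 defines the model and solves its field equations around our brane.
In Section 3 we first treat four branes in general position, then derive the
allowed region, and finally apply it to two-state mixing and to three
flavors. Section 4 contains our conclusions.

\section{Formulation of the multibrane model}

The extra dimensions form a flat torus $\mathbb C/\Gamma$ of area $A$, with
coordinate $z=y_1+iy_2=re^{i\varphi}$. There are $f$ flavors and $f$ massless
six-dimensional Weyl fermions, whose four-dimensional chiral components we
call $N_L$ and $N_R$. Branes at $a_1,\ldots,a_n$ carry left-handed neutrinos
$\nu_i$, and mirror branes at $b_1,\ldots,b_n$ carry right-handed neutrinos
$\nu'_j$. All these fields are flavor vectors with canonical kinetic terms.
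The mass terms are
\begin{equation}\label{lag}
-\mathcal L_M=\int\dd^2y\Big[\overline N_RDN_L
+\sum_i\rho_i\overline N_R\,g_i\nu_i
+\sum_j\rho'_j\,\overline\nu'_j\,g_j'^\dagger N_L\Big]+h.c.\ ,
\end{equation}
where $D=\partial_1+i\partial_2$, so that $DD^\dagger=-\Delta$, and
$g_i,g'_j$ are dimensionless $f\times f$ matrices. The profiles
$\rho_i,\rho'_j$ describe the vortex cores. They are bounded, non-negative
and rotationally symmetric, they have unit integral, and they are supported
in disjoint discs.

For $f=1$ and $n=2$ this is, up to phase and orientation conventions, the
model of Ref.\ \cite{MSV} before its heavy modes are eliminated. In the
notation used there $g_i=\kappa h_i/\sqrt2$, with $h_i$ the Higgs expectation
value on the brane. Our profiles replace the delta functions and the momentum
cut-off. As in that work, we stay at tree level and treat the positions and
the couplings of the other branes as free parameters.

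With $\langle\rho,N\rangle=\int\rho N\,\dd^2y$, the mass operator and its
adjoint are
\begin{align}
M(\nu_i,N_L)&=\Big(g_j'^\dagger\langle\rho'_j,N_L\rangle,\
DN_L+\sum_i\rho_ig_i\nu_i\Big)\ ,\nonumber\\
M^\dagger(\nu'_j,N_R)&=\Big(g_i^\dagger\langle\rho_i,N_R\rangle,\
D^\dagger N_R+\sum_j\rho'_jg'_j\nu'_j\Big)\ .\label{M}
\end{align}
The couplings form a perturbation of finite rank, so the spectrum is
discrete. The eigenstates satisfy
\begin{equation}\label{eig}
M\psi^L_k=m_k\psi^R_k\ ,\qquad M^\dagger\psi^R_k=m_k\psi^L_k\ .
\end{equation}
The $\psi_k^L$ form an orthonormal basis, the $\psi^R_k$ with $m_k>0$ are
orthonormal, and we set $\psi^R_k=0$ if $m_k=0$.

We live on the brane at $a_1=0$. The $\nu_1$ component of $\psi^L_k$ is a
vector $U_k\in\mathbb C^f$, the $k$th column of the mixing matrix.
Oscillation and beta decay experiments probe the weights
\begin{equation}
W(I)=\sum_{m_k\in I}U_kU_k^\dagger
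\end{equation}
of the mass intervals $I$. The total weight is the unit matrix.

We shall need an elementary estimate for trial states. Define the error of a
pair $\psi^L,\psi^R$ at a mass $m>0$ as
\begin{equation}\label{err}
\delta=\|M\psi^L-m\psi^R\|+\|M^\dagger\psi^R-m\psi^L\|\ ,
\end{equation}
and let $P$ project on the masses in $(m-\eta,m+\eta)$. If $e_k$ and $e'_k$
are the components of the two error vectors along the $k$th eigenstate, then
$(m_k^2-m^2)\langle\psi_k^L,\psi^L\rangle=m_ke_k+me'_k$. Hence
\begin{equation}\label{quasi}
\|(1-P)\psi^L\|\le\delta/\eta\ .
\end{equation}

Let us first reduce $M$ to a finite matrix, taking $f=1$ and real positive
couplings. In terms of the Weierstrass function $\zeta$, put
\begin{equation}
E(z)=\frac1{2\pi}\Big[\zeta(z)-c_\Gamma z-\frac{\pi\bar z}{A}\Big]\ ,
\qquad DE=\delta^2(y)-\frac1A\ ,
\end{equation}
where the constant $c_\Gamma$ makes $E$ periodic. The function $E$ is odd,
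and it is harmonic away from its pole. Write $E_i=E*\rho_i$ and
$E'_j=E*\rho'_j$. The mean value property gives
$\langle\rho'_j,E_i\rangle=E(b_j-a_i)$ exactly, whatever the profiles. To
vectors $x=(x_i,x_0)$ and $x'=(x'_j,x'_0)$ of brane and bulk zero mode
amplitudes we assign the states
\begin{equation}\label{dress}
\psi^L=\Big(x_i,\ \frac{x_0}{\sqrt A}-\sum_ig_ix_iE_i\Big)\ ,\qquad
\psi^R=\Big(x'_j,\ \frac{x'_0}{\sqrt A}+\sum_jg'_jx'_j\overline{E'_j}\Big)\ .
\end{equation}
Then $M\psi^L$ and $M^\dagger\psi^R$ contain no massive KK modes, and they
equal $M_0x$ and $M_0^\dagger x'$, where
\begin{equation}\label{M0}
M_0=\begin{pmatrix}-g'_jg_iE(b_j-a_i)&g'_j/\sqrt A\\[1mm]
g_i/\sqrt A&0\end{pmatrix}\ .
\end{equation}
Every solution of $M\psi^L=0$ has the form (\ref{dress}), since the kernel of
$D$ consists of constants. The massless states are therefore given exactly by
the kernel of $M_0$. A pair of unit singular vectors of $M_0$ with singular
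value $m$ gives a trial state with error
\begin{equation}\label{tau}
\delta\le m\tau\ ,\qquad\tau=\sum_ig_i\|E_i\|+\sum_jg'_j\|E'_j\|\ .
\end{equation}
For a square torus of radius $R$ and a core of radius $\epsilon\ll R$ one has
$\|E_i\|^2\simeq\ln(R/\epsilon)/2\pi$.

We now return to general $f$ and solve the equations near our brane without
approximation. Write $\rho=\rho_1$ and $g=g_1$, and let $\epsilon$ be the
radius of our core. We assume that $g$ is invertible. A rotation of the bulk
flavors then makes it Hermitian and positive. Let $B$ be a closed disc
$r\le d$, with $d\ge2\epsilon$, which is embedded in the torus and meets no
other core. We define
\begin{equation}\label{L}
L=\int\dd^2y\,\dd^2y'\rho(z)\rho(z')\ln\frac d{|z-z'|}\ \ge\ \ln\frac d\epsilon\ .
\end{equation}
The inequality holds because the angular average of $\ln|z-z'|$ is
$\ln\max(r,r')$.

Inside $B$ the angular modes decouple. The only one that couples to our brane
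has the form $N_R=u(r)$, $N_L=w(r)/2\pi z$, for which
\begin{equation}\label{polar}
DN_L=\frac{w'}{2\pi r}\ ,\qquad D^\dagger N_R=-u'e^{-i\varphi}\ .
\end{equation}
For an eigenstate of mass $m$ and amplitude $U$ on our brane,
Eqs.\ (\ref{eig}) become
\begin{equation}\label{radial}
w'=2\pi r\,(mu-\rho\,gU)\ ,\qquad u'=-\frac{mw}{2\pi r}\ ,\qquad
g\langle\rho,u\rangle=mU\ ,
\end{equation}
and normalizability requires $w(0)=0$. For $m>0$ the first two equations give
$(\Delta+m^2)u=m\rho\,gU$. Introduce
\begin{equation}
\hat\rho(m)=\langle\rho,J_0(mr)\rangle\ ,\qquad
\mathcal Y_m(r)=\frac14\int\dd^2y'\rho(z')\,Y_0(m|z-z'|)\ .
\end{equation}
Here $(\Delta+m^2)\mathcal Y_m=\rho$, and outside the core
$\mathcal Y_m=\frac14\hat\rho(m)Y_0(mr)$. We have $\hat\rho(m)>0$ for
$m<2/\epsilon$, since the first zero of $J_0$ exceeds 2. In this range the
third equation of (\ref{radial}) fixes the coefficient of the regular
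homogeneous solution. The solution is thus unique. It is $u=u_mU$ and
$w=w_mU$, with
\begin{equation}\label{um}
u_m=m\left[\frac{g^{-1}-g\langle\rho,\mathcal Y_m\rangle}{\hat\rho(m)}\,
J_0(mr)+g\,\mathcal Y_m(r)\right],\qquad w_m=-\frac{2\pi r}m\,u_m'\ .
\end{equation}
These commuting Hermitian matrices tend, as $m\to0$, to the massless solution
$u_0=0$, $w_0=-gQ(r)$, where $Q(r)$ is the integral of $\rho$ over the disc
of radius $r$.

The overlaps of these solutions on our brane and in $B$ are
\begin{equation}\label{K}
K_L(m,m')=1+\int_0^d\frac{\dd r}{2\pi r}\,w_mw_{m'}\ ,\qquad
K_R(m,m')=\int_0^d2\pi r\,\dd r\;u_mu_{m'}\ .
\end{equation}
Integrating the derivative of $u_mw_{m'}$ with the help of
Eqs.\ (\ref{radial}), we find
\begin{equation}\label{green}
m'K_R(m,m')-mK_L(m,m')=u_m(d)\,w_{m'}(d)\ .
\end{equation}
This identity and the one with $m$ and $m'$ exchanged give the closed forms
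\begin{equation}
K_L=\frac{m\,u_mw_{m'}-m'u_{m'}w_m}{m'^2-m^2}\bigg|_{r=d}\ ,\qquad
K_R=\frac{m'u_mw_{m'}-m\,u_{m'}w_m}{m'^2-m^2}\bigg|_{r=d}\ ,
\end{equation}
with the limit understood at $m=m'$. The kernels depend only on $g$, $\rho$
and $d$.

\section{Neutrino phenomenology of the multibrane model}

We begin with one flavor and ask what changes when the branes leave their
symmetric positions. The linear terms of $E$ drop out of $\det M_0$, because
they can be removed by row and column operations with the border. What
remains is the determinant of Frobenius and Stickelberger \cite{FS},
\begin{equation}
\det\begin{pmatrix}\zeta(b_j-a_i)&1\\1&0\end{pmatrix}
=\pm\frac{\sigma\big(\sum_i(b_i-a_i)\big)
\prod_{i<j}\sigma(a_i-a_j)\,\sigma(b_i-b_j)}{\prod_{i,j}\sigma(b_j-a_i)}\ .
\end{equation}
The Weierstrass function $\sigma$ vanishes precisely on $\Gamma$. For
non-zero couplings the full KK theory therefore has a massless neutrino if
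and only if
\begin{equation}\label{abel}
\sum_ia_i-\sum_jb_j\in\Gamma\ .
\end{equation}
This is Abel's condition for an elliptic function with poles at the branes
and zeros at the mirror branes. The symmetric arrangement of
Ref.\ \cite{MSV} is one of its solutions.

In that arrangement the differences $b_j-a_i$ are half-periods, at which $E$
vanishes. At weak coupling Eq.\ (\ref{M0}) then shows that our neutrino has a
massive component with $m^2=(g_1^2+g_2^2)/A$ and weight
$\sin^2\theta=g_1^2/(g_1^2+g_2^2)$. Thus
\begin{equation}\label{line}
\delta m^2\sin^2\theta=g^2/A\ ,
\end{equation}
which explains the narrow range quoted in the Introduction.

Now place a mirror brane between the two branes, at $b_1=r_0$ with
$a_2=2r_0$, and leave $b_2$ at a distance of order $R$. Let all couplings be
small and of the same order, and let $2\epsilon<r_0\ll g_1'R$. The first row
of $M_0$ then dominates, and
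\begin{equation}\label{near}
m\simeq\frac{g'_1\sqrt{g_1^2+g_2^2}}{2\pi r_0}\ ,\qquad
\sin^2\theta\simeq\frac{g_1^2}{g_1^2+g_2^2}\ .
\end{equation}
By Eqs.\ (\ref{quasi}) and (\ref{tau}), as $\tau\to0$ and $r_0/g_1'R\to0$ a
weight $\sin^2\theta$ concentrates at the mass $m$, and the rest at masses
much smaller than $m$. For $R=0.01$ mm the natural Yukawa coupling of
Ref.\ \cite{MSV} corresponds to $g\simeq0.009$. With four equal couplings and
$r_0=0.07$ nm, Eq.\ (\ref{near}) gives maximal mixing at
$\delta m^2\approx2.5\times10^{-3}$ eV$^2$, with $\tau\approx0.08$ for cores
of the fundamental length. This is six orders of magnitude above the value
(\ref{line}).

We now determine everything that can be obtained by varying the other branes.
Fix the torus, $g$, $\rho$ and $d$, and consider a list of proposed masses
and mixing vectors $(m_k,U_k)$, $k=1,\ldots,k_0$, with
$0\le m_k\le1/\epsilon$. We call the list \emph{attainable} if for every
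$\eta>0$ there is a finite arrangement of branes and mirror branes outside
$B$ such that
\begin{equation}\label{att}
W\big((m-\eta,m+\eta)\big)\ \ge\sum_{k:\,m_k=m}U_kU_k^\dagger-\eta
\end{equation}
for each mass $m$ in the list. Inequalities between Hermitian matrices refer
to their quadratic forms. In words, the list is part of the spectrum to any
desired resolution. The remaining weight $1-\sum_kU_kU_k^\dagger$ is left
unspecified.

To the list we assign two $k_0\times k_0$ matrices,
\begin{equation}\label{G}
G^L_{kl}=U_k^\dagger K_L(m_k,m_l)U_l\ ,\qquad
G^R_{kl}=U_k^\dagger K_R(m_k,m_l)U_l\ .
\end{equation}
We shall show that \emph{the list is attainable if and only if}
\begin{equation}\label{main}
G^L\le1\qquad\mbox{\emph{and}}\qquad G^R\le1\ .
\end{equation}

To see that the conditions are necessary, project the left-handed eigenstates
of any arrangement on our brane and on the angular mode (\ref{polar}) inside
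$B$. By the uniqueness of the solution (\ref{um}), a state with mass $m$ and
amplitude $U$ projects to $\Phi(m)U$. The linear map $\Phi(m)$ is continuous
in $m$ and does not depend on the arrangement. Bessel's inequality gives
\begin{equation}\label{bessel}
\sum\Phi(m)\,UU^\dagger\,\Phi(m)^\dagger\le1\ ,
\end{equation}
where the sum runs over the eigenstates with $m<2/\epsilon$. We keep only the
states in the intervals of Eq.\ (\ref{att}), and in each interval we replace
$\Phi$ by its value at the center. The change vanishes with $\eta$, because
$\sum|U|^2\le f$. Hence the inequality (\ref{bessel}) also holds when the sum
runs over an attainable list. The non-zero eigenvalues of its left-hand side
are then those of the Gram matrix of the vectors $\Phi(m_k)U_k$, which is
$G^L$. The right-handed states give $G^R\le1$ in the same way.

For the converse we continue the solutions beyond $r=d$ and bring them to
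zero without letting their Gram matrices exceed unity. We may assume that all
$m_k>0$. Indeed, if every $U_k$ is multiplied by a number slightly below one,
the zero masses can be made slightly positive without violating
(\ref{main}).

Let $\sm={\rm diag}(m_k)$, and let $\su$ and $\sw$ be the $f\times k_0$
matrices with columns $u_{m_k}(d)U_k$ and $w_{m_k}(d)U_k$. The matrices
$X=1-G^L$ and $Y=1-G^R$ are non-negative, and by Eq.\ (\ref{green})
\begin{equation}\label{disp}
\sm X-Y\sm=\su^\dagger\sw\ .
\end{equation}
For any column vector $c\in\mathbb C^f$, this identity is preserved by each
of the steps
\begin{align}
\mbox{(a)}\quad&\sw\to\sw-cp\ ,&&X\to X-p^\dagger p\ ,&&
p=c^\dagger\su\,\sm^{-1}\ ,\nonumber\\
\mbox{(b)}\quad&\su\to\su+cp\ ,&&Y\to Y-p^\dagger p\ ,&&
p=c^\dagger\sw\,\sm^{-1}\ .\label{steps}
\end{align}
Suppose that for some $c$ the row vector $p$ of step (a) is non-zero and
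annihilates $\ker X$. We rescale $c$ so that $pX^{-1}p^\dagger=1$, the
inverse being taken on the range of $X$. The step then keeps $X$ non-negative
and lowers its rank by one. The same holds for step (b) and $Y$. We perform
such steps as long as one exists, which is at most $2k_0$ times.

At the end, every $c$ orthogonal to $\su\sm^{-1}\ker X$ satisfies
$c^\dagger\su=0$. The range of $\su$ therefore equals $\su\sm^{-1}\ker X$,
and likewise the range of $\sw$ equals $\sw\sm^{-1}\ker Y$. For $x\in\ker X$
and $x'\in\ker Y$, Eq.\ (\ref{disp}) gives
\begin{equation}
(\su\sm^{-1}x)^\dagger(\sw\sm^{-1}x')=x^\dagger(X\sm^{-1}-\sm^{-1}Y)x'=0\ .
\end{equation}
The ranges of $\su$ and $\sw$ are thus orthogonal.

We finish with at most $f$ closing steps, which involve a large number
$\lambda$. First we let $\hat c$ run through an orthonormal basis of the
range of $\sw$, and make the replacement $\sw\to\sw-cp$ of type (a) with
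$c=\lambda\hat c$ and $p=\hat c^\dagger\sw/\lambda$. This brings $\sw$ to
zero, and $c^\dagger\su=0$ in each of these steps. Then we let $\hat c$ run
through an orthonormal basis of the range of $\su$, and make the replacement
$\su\to\su+cp$ of type (b) with $c=\lambda\hat c$ and
$p=-\hat c^\dagger\su/\lambda$. This brings $\su$ to zero.

Each step is now realized by a ring of branes. Starting at $r=d$, we assign
to the steps consecutive annuli of a small width $t$. The $k$th trial state
coincides with the solution (\ref{um}) on our brane and in $B$. Across each
annulus its functions $u(r)$ and $w(r)$ interpolate linearly between the
$k$th columns of $\su$ and $\sw$ before and after the step. Beyond the last
annulus it vanishes.

We fill each annulus with finitely many small disjoint discs. By Vitali's
covering theorem, their diameters and the uncovered area can be made
arbitrarily small. A disc of area $S_i$ centered at $z_i$ will be a core with
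the uniform profile $1/S_i$. Put
\begin{equation}
s_i=\Big(\frac{S_i}{2\pi|z_i|t}\Big)^{1/2}\ ,
\end{equation}
so that $\sum_is_i^2\to1$ in each annulus as the covering is refined. Only
one neutrino on each new brane is coupled, so its coupling matrix reduces to
a column vector. In the $k$th trial state we give this neutrino the amplitude
$s_ip_k$.

For a step of type (a) the discs are ordinary branes with couplings
$g_i=s_ic$. On the $i$th disc
\begin{equation}
DN_L+\rho_ig_i\nu_i=-\frac{c\,p_k}{2\pi rt}+\frac{c\,p_k}{2\pi|z_i|t}\ ,
\end{equation}
while $D^\dagger N_R=0$. The error in the equation of the brane neutrino is
$s_i(c^\dagger\su-p\sm)_k$.

For a step of type (b) the discs are mirror branes with couplings
$g'_i=2\pi\bar z_is_ic$. Now $DN_L=0$, and on the $i$th disc
\begin{equation}
D^\dagger N_R+\rho'_ig'_i\nu'_i=
-\frac{c\,p_k}t\,\frac{\bar z}{|z|}+\frac{c\,p_k}t\,\frac{\bar z_i}{|z_i|}\ .
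\end{equation}
Since $N_L$ is holomorphic in this annulus,
$\langle\rho'_i,N_L\rangle=w/2\pi z_i$. The error in the equation of the
mirror neutrino is therefore $s_i(c^\dagger\sw-p\sm)_k$.

The errors in the brane equations vanish for the steps (\ref{steps}), and
their total norm is $O(1/\lambda)$ for the closing steps. The uncancelled
terms $m_kN_L$ and $m_kN_R$ in the annuli have norm $O(\sqrt t)$. The two
bulk errors displayed above, together with the contribution of the uncovered
area, tend to zero in norm when the covering is refined at fixed $t$ and
$\lambda$. The error (\ref{err}) of every trial state can thus be made
arbitrarily small. The individual couplings also tend to zero under
refinement, so no strongly coupled brane is needed. The numbers of branes and
mirror branes can be made equal by adding uncoupled ones.

In the same limit the Gram matrix of the left-handed trial states
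$\tilde\psi_k^L$ tends to $G^L+\sum_{\rm(a)}p^\dagger p=1-X_{\rm final}\le1$.
Let $\xi$ be a unit flavor vector on our brane, and let $P$ project on the
masses in $(m-\eta,m+\eta)$. Then
\begin{equation}
\|P\xi\|^2\ \ge\sum_{k:\,m_k=m}|\langle P\tilde\psi^L_k,\xi\rangle|^2-o(1)
=\sum_{k:\,m_k=m}|U_k^\dagger\xi|^2-o(1)\ ,
\end{equation}
where the last equality follows from Eq.\ (\ref{quasi}). This is the
condition (\ref{att}), and the criterion (\ref{main}) is proved.

As a first application we take $f=1$, a massless state of weight
$Z\cos^2\theta$, and a state of weight $Z\sin^2\theta$ with
$m^2=\delta m^2$. The exact allowed region is given by
\begin{gather}
Z\sin^2\theta\,K_R(m,m)\le1\ ,\nonumber\\
Z\begin{pmatrix}\cos^2\theta\,K_L(0,0)&\sin\theta\cos\theta\,K_L(0,m)\\
\sin\theta\cos\theta\,K_L(0,m)&\sin^2\theta\,K_L(m,m)\end{pmatrix}\le1\ .
\label{two}
\end{gather}
From Eqs.\ (\ref{L}) and (\ref{K}) we have $K_L(0,0)=1+g^2L/2\pi$. The first
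of Eqs.\ (\ref{radial}) and the Schwarz inequality give
$|w_m+gQ|^2\le\pi r^2m^2K_R(m,m)$, and therefore
\begin{equation}
K_L(m,m)\le1+\frac{g^2L}\pi+\frac12m^2d^2K_R(m,m)\ .
\end{equation}
Taking the trace, we see that the second condition in (\ref{two}) follows
from the first whenever $Z\le(1-\frac12m^2d^2)/(1+g^2L/\pi)$. For $g^2L\ll1$
and $md\ll1$ we may thus take $Z$ close to one. In this regime
Eq.\ (\ref{um}), in which the terms in $\ln m$ cancel, gives
$K_R(m,m)\simeq\pi d^2m^2/g^2$. The region becomes
\begin{equation}\label{region}
\delta m^2\sin^2\theta\le\frac{g^2}{\pi d^2}\ ,
\end{equation}
up to relative corrections of order $g^2L$ and $m^2d^2$. The curve
(\ref{line}) is replaced by the whole area below (\ref{region}), and the size
of the torus has dropped out.

Finally we derive a limit that contains no Yukawa coupling at all. Let $f$ be
arbitrary, let $\xi$ be the unit vector of a flavor $\alpha$, and let $P$ now
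project on the masses up to some value $\Lambda$. The light weight and the
effective mass of this flavor are
\begin{equation}
Z_\alpha=\|P\xi\|^2=\sum_{m_k\le\Lambda}|U_{\alpha k}|^2\ ,\qquad
m_\alpha^2=\|MP\xi\|^2=\sum_{m_k\le\Lambda}|U_{\alpha k}|^2m_k^2\ .
\end{equation}
We use the function
\begin{equation}
q(z)=\frac1{2\pi}\Big[\int\dd^2y'\rho(z')\ln\frac d{|z-z'|}
-\frac12+\frac{r^2}{2d^2}\Big]\quad\mbox{in }B\ ,
\end{equation}
with $q=0$ outside. Both $q$ and its gradient vanish at $r=d$, so that
$DD^\dagger q=\rho-\beta$, where $\beta$ equals $1/\pi d^2$ in $B$ and zero
elsewhere. With $\ell_1=\langle\rho,q\rangle$ and
$\ell_0=\langle\beta,q\rangle$, direct integration gives
\begin{equation}\label{qint}
\|D^\dagger q\|^2=\ell_1-\ell_0\ ,\qquad
\ell_1+\ell_0=\frac{L-\frac14}{2\pi}\ ,\qquad
\|q\|\le\frac d{4\sqrt\pi}\ .
\end{equation}
For the last estimate we used $0\le4\pi q\le s-1-\ln s$ with $s=r^2/d^2$,
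which holds for $d\ge2\epsilon$, and $\int_0^1(s-1-\ln s)^2\dd s=5/6$.

Put $v=g(1+\ell_1g^2)^{-1}\xi$ and decompose the flavor state as
\begin{equation}
\xi=\chi+\phi\ ,\qquad\chi=(g^{-1}v,\,-vD^\dagger q)\ ,\qquad
\phi=M^\dagger(qv)=(\ell_1gv,\,vD^\dagger q)\ .
\end{equation}
The first entries refer to our brane. The other branes do not contribute,
since $q$ is supported in $B$. From $M\chi=\beta v$ and
$\|MPM^\dagger\|\le\Lambda^2$ we obtain
\begin{equation}\label{vbound}
m_\alpha\le|v|\big(\|\beta\|+\Lambda^2\|q\|\big)
\le\frac{\Theta|v|}{\sqrt\pi\,d}\ ,\qquad\Theta=1+\frac{\Lambda^2d^2}4\ .
\end{equation}
Furthermore,
\begin{gather}
\langle\phi,\xi\rangle=\ell_1|v|^2+\ell_1^2|gv|^2\ ,\qquad
\|\phi\|^2=(\ell_1-\ell_0)|v|^2+\ell_1^2|gv|^2\ ,\nonumber\\
|\langle\phi,P\xi\rangle|=|\langle qv,MP\xi\rangle|
\le\|q\|\,|v|\,m_\alpha\le\frac{\Theta|v|^2}{4\pi}\ .
\end{gather}
We insert these in
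$\|(1-P)\xi\|^2\ge2\,{\rm Re}\langle\phi,(1-P)\xi\rangle-\|\phi\|^2$ and find
$1-Z_\alpha\ge|v|^2(L-\frac14-\Theta)/2\pi$. Together with
Eq.\ (\ref{vbound}) this gives, for every arrangement and all couplings,
\begin{equation}\label{leak}
1-Z_\alpha\ \ge\ \frac{m_\alpha^2d^2}{2\Theta^2}\Big(L-\frac14-\Theta\Big)\ .
\end{equation}
If the last factor is negative, the inequality holds trivially.

The limit is nearly saturated for any mixing matrix. Take $f$ positive masses
with $m_k^2d^2L\ll1$ and orthonormal vectors $V_k$, and put
$U_k=\sqrt{Z_k}\,V_k$. Choose $g$ with eigenvectors $V_k$ and eigenvalues
$\gamma_k$, so that both matrices (\ref{G}) are diagonal. In the $k$th channel
$w_{m_k}(d)\simeq\pi d^2m_k^2/\gamma_k-\gamma_k$, and we can make it vanish by
a choice $\gamma_k^2\simeq\pi d^2m_k^2$. Then $K_R=K_L$ by
Eq.\ (\ref{green}), and $w_{m_k}\simeq-\gamma_k(Q-r^2/d^2)$. By the criterion
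(\ref{main}) the weights $Z_k=1/K_L(m_k,m_k)$ are attainable. For
$\epsilon\ll d$ they satisfy
\begin{equation}\label{sat}
1-Z_k\simeq\frac12m_k^2d^2\Big(L-\frac34\Big)\ ,
\end{equation}
up to relative corrections of order $m_k^2d^2L$. For $\Lambda d\ll1$ the
limit (\ref{leak}) has the same form, with $5/4$ in place of $3/4$. Its
leading coefficient is therefore optimal.

To indicate the scales, take $\Lambda=0.1$ eV and
$\epsilon\le1$ TeV$^{-1}$. Suppose that the muon neutrino has
$m_\alpha^2\ge10^{-3}$ eV$^2$, as atmospheric oscillations suggest, and that
at most 3\% of its weight lies above $\Lambda$. These inputs are illustrative
and do not come from a fit. At $d=0.32\ \mu$m the right-hand side of
Eq.\ (\ref{leak}) exceeds $0.033$, and any larger empty disc contains one of
this radius. Either another brane lies within $0.32\ \mu$m of ours, or the
torus has a closed cycle no longer than $0.64\ \mu$m. Conversely, for
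$d=0.01\ \mu$m and $L\approx25$, Eq.\ (\ref{sat}) shows that masses up to
0.05 eV with any mixing matrix are attainable with a sterile weight below
$10^{-4}$, however large the torus is.

\section{Summary and conclusions}

We have determined the neutrino masses and mixings that branes and mirror
branes on a torus can generate, keeping the whole KK tower. Given the coupling
and the profile of our brane and the radius of the empty disc around it, a
list of masses and mixing vectors is attainable precisely when the two
matrices (\ref{G}) are bounded by unity. For two light states at weak
coupling the allowed region is $\delta m^2\sin^2\theta\le g^2/\pi d^2$, and
the symmetric arrangement of Ref.\ \cite{MSV} traces a single curve inside
it. With one flavor, a massless neutrino exists exactly when the brane
positions satisfy Abel's condition (\ref{abel}).

Once other branes are admitted, oscillation data alone give no upper limit on
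the radii of the torus. They limit instead the radius of the empty disc
around our brane, through Eq.\ (\ref{leak}), and no choice of hidden branes or
Yukawa couplings avoids this limit.

The conditions (\ref{main}) are necessary for every number of branes. Our
proof of sufficiency leaves that number and the core radii of the other
branes unrestricted, and we do not claim that four branes fill the whole
region. We have not addressed the stabilization of the vortex positions or
the cosmological and astrophysical constraints, which would select a part of
the region found here.

\end{document}
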